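\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{algo}{Algorithm}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\prox}{\operatorname{Prox}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Golden ratio primal-dual algorithm with linesearch:\\
sharp stepsizes and arbitrary convex combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The golden ratio primal-dual algorithm (GRPDA) solves convex-concave saddle point problems with a coupling matrix $K$. It depends on a convex combination parameter $\psi>1$ and on stepsizes $\tau,\sigma$. The available general theory, with or without linesearch, needs $\psi<1+\sqrt3$ and bounds $\tau\sigma\|K\|^2$, or a local version of it, by a constant smaller than $1.66$.

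We give a linesearch under which GRPDA converges for every $\psi>1$, with an $\mathcal O(1/N)$ ergodic rate and an $o(1/\sqrt N)$ last-iterate rate. It does not use $\|K\|$ and recomputes only the dual variable. For $\psi\le2+\sqrt5$, every stepsize constant below $4\psi/(1+\psi)$ is allowed, and this bound is optimal. The constant $2$ is allowed for all $\psi$, and it is optimal both as $\psi\to1$ and as $\psi\to\infty$. These results include constant stepsizes as a special case. A periodic orbit shows that the formula $4\psi/(1+\psi)$ fails for $\psi>(5+\sqrt{33})/2$.
\end{abstract}

\section{Introduction}
Let $f:\R^p\to(-\infty,+\infty]$ and $g:\R^q\to(-\infty,+\infty]$ be closed proper convex functions, let $f^*$ be the conjugate of $f$, and let $K\in\R^{p\times q}$ be nonzero. We study the problem
\begin{equation}\label{sp}
\min_{x\in\R^q}\max_{y\in\R^p}\ g(x)+\lr{Kx,y}-f^*(y),
\end{equation}
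which is the primal-dual form of minimizing $g(x)+f(Kx)$. Such problems are common in imaging, statistics and game theory. The methods of interest here use only proximal operators and products with $K$ and $K^\top$.

\subsection{Notation}
We write $L=\|K\|$, $\phi=(1+\sqrt5)/2$ and $t_+=\max\{t,0\}$. The subdifferential of $g$ is $\partial g$, and $\prox_{\tau g}=(I+\tau\partial g)^{-1}$. Throughout, $\psi>1$ and
\[
a:=1/\psi\in(0,1).
\]

\subsection{Related works}
Chang and Yang \cite{CY21} inserted Malitsky's convex combination step \cite{M20} into the Arrow--Hurwicz method. Starting from $x_0=z_0$ and $y_0$, their GRPDA computes
\begin{equation}\label{grpda}
\left\{\begin{aligned}
z_n&=(1-a)x_{n-1}+az_{n-1},\\
x_n&=\prox_{\tau g}(z_n-\tau K^\top y_{n-1}),\\
y_n&=\prox_{\sigma f^*}(y_{n-1}+\sigma Kx_n).
\end{aligned}\right.
\end{equation}
It converges if $\psi\le\phi$ and $\tau\sigma L^2<\psi$. The limit $\psi\to\infty$ is the Arrow--Hurwicz method, which need not converge. Our starting point is the paper of Chang, Yang and Zhang \cite{CYZ}. For $\psi<\phi$, it replaces the stepsize condition by a linesearch with the same constant $\psi$, and proves global convergence and an $\mathcal O(1/N)$ ergodic rate.

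The range was later enlarged to $\psi<1+\sqrt3$ for constant stepsizes \cite{CY22}, for a linesearch with capped stepsizes \cite{CYZ24}, and for a nonincreasing adaptive rule \cite{STV25}; see also \cite{LLL}. The best constant we know of for general $f$ and $g$ is
\begin{equation}\label{old}
2\psi-\psi^3/(1+\psi)<1.66 .
\end{equation}
For Malitsky's algorithm for variational inequalities, Soe, Tam and Vetrivel \cite{STV26} recently showed that the exact range is $\psi<3$. For the Chambolle--Pock method with extrapolation parameter $\vartheta$, the tight constant $4/(1+2\vartheta)$ is known for $\vartheta>1/2$ \cite{BUG}, while the constant proved in \cite{U26} tends to zero with $\vartheta$.

\subsection{Motivations and contributions}
These results leave open how large $\psi$ and the stepsizes can be. Let $\kappa^*(\psi)$ be the supremum of all $\kappa$ such that \eqref{grpda} converges, on every problem with a saddle point and from every starting point, whenever $\tau\sigma L^2\le\kappa$. We prove that
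\begin{equation}\label{summary}
\begin{aligned}
&\kappa^*(\psi)=\frac{4\psi}{1+\psi}\ \text{ if }\psi\le\phi^3=2+\sqrt5,
&&\kappa^*(\psi)<\frac{4\psi}{1+\psi}\ \text{ if }\psi>\frac{5+\sqrt{33}}2,\\
&\kappa^*(\psi)>2\ \text{ for all }\psi>1,
&&\lim_{\psi\to\infty}\kappa^*(\psi)=2 .
\end{aligned}
\end{equation}
For example, \eqref{old} improves from $1.65$ to $2.4$ at $\psi=1.5$, and from $4/3$ to $8/3$ at $\psi=2$. At $\psi=\phi^3$ the constant is $2\phi$.

Our main result, Theorems \ref{thm:conv} and \ref{thm:rate}, obtains the lower bounds in \eqref{summary} with a linesearch that does not know $L$. All of its stepsizes are bounded below, whereas \cite{CYZ} bounds a positive fraction of them. The linesearch differs from that of \cite{CYZ}, and Section \ref{sec:orig} explains why. There we extend the original rule to $\psi<3$ and show that its stepsize conditions cannot guarantee convergence when $\psi>3$.

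The proof combines subgradient inequalities at several time lags. Such combinations are the Zames--Falb multipliers of control theory \cite{ZF}, which were brought into optimization in \cite{LRP}. Our part is to construct suitable multipliers and to make them work with a local stepsize test. Building counterexamples from roots of unity is an idea found in \cite{SC,GTD}, and summable residual thresholds are used as a safeguard in \cite{ZOB}.

\subsection{Organization}
Section \ref{sec:pre} contains preliminaries. Section \ref{sec:main} presents and analyzes the algorithm, and Section \ref{sec:sharp} treats sharpness. Section \ref{sec:concl} concludes. The multipliers are constructed in Appendix \ref{app}.

\section{Assumptions and preliminaries}\label{sec:pre}

\subsection{Assumptions and further notation}
\begin{asmp}
The set $\Omega=\{(\bar x,\bar y):-K^\top\bar y\in\partial g(\bar x),\ K\bar x\in\partial f^*(\bar y)\}$ of saddle points of \eqref{sp} is nonempty.
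\end{asmp}
This is the only assumption on the problem. As in \cite{CYZ}, for $(\bar x,\bar y)\in\Omega$ we use the nonnegative convex functions
\[
P(x)=g(x)-g(\bar x)+\lr{K^\top\bar y,x-\bar x},\qquad
D(y)=f^*(y)-f^*(\bar y)-\lr{K\bar x,y-\bar y},
\]
and the gap $G(x,y)=P(x)+D(y)$.

On sequences indexed by $\mathbb Z$, let $\zeta$ be the delay, $(\zeta x)_n=x_{n-1}$, and let $\Delta=1-\zeta$. Norms and inner products of whole sequences are those of $\ell^2(\mathbb Z)$. We identify a real Laurent polynomial $B$ in $\zeta$ with its symbol at $\zeta=e^{-i\omega}$, so that its adjoint is $\bar B$. Put
\[
\theta=\omega/2,\qquad d=|1-\zeta|^2=4\sin^2\theta\in[0,4].
\]
Then $|1-a\zeta|^2=(1-a)^2+ad$.

\subsection{Facts and identities}
For every integer $k$,
\begin{equation}\label{trig}
\re[(1-\zeta)(1-\zeta^k)]=2\sin\theta\,\big(\sin\theta-\sin(2k+1)\theta\big).
\end{equation}
Given weights $\lambda_k\ge0$ for $-\ell\le k\le\ell-1$, $k\ne0$, define
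\[
\Lambda=\sum_k\lambda_k(1-\zeta^{-k}),\qquad
R=\sum_k\lambda_k|1-\zeta^k|^2,\qquad
V=\sum_k\lambda_k\Big(1-\frac{\sin(2k+1)\theta}{\sin\theta}\Big).
\]
Thus $(\Lambda x)_n=\sum_k\lambda_k(x_n-x_{n+k})$ and $R=2\re\Lambda$. Both $R/d$ and $V$ are cosine polynomials in $\omega$, and $V$ has degree at most $\ell-1$.

\begin{defn}
Let $\kappa>0$ and $\ell\ge3$. The triple $(\psi,\kappa,\ell)$ is \emph{admissible} if there are such weights with $\lambda_1>0$ and $V=d^2T$, where $T$ is a cosine polynomial, and for all $\omega$
\begin{equation}\label{adm}
T>0,\qquad \Phi_\kappa:=aR/d+\big[(1-a)d-\kappa|1-a\zeta|^2\big]T>0 .
\end{equation}
\end{defn}

For these weights, $0=V(0)=-2\sum_kk\lambda_k$. Hence $\Lambda=\bar\Delta\Delta B$ for a real Laurent polynomial $B$. By the Fej\'er--Riesz theorem, $T=|F|^2$ for a real polynomial $F$ in $\zeta$ of degree at most $\ell-3$. We have
\begin{equation}\label{symbols}
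2\re(\bar\Delta B)=V,\qquad
2\re\big(\bar\Delta B(1-a\zeta)\big)=(1-a)V+aR,\qquad
B-\zeta\bar B=\bar\Delta\bar F\,\Delta^2F .
\end{equation}
The first identity follows from \eqref{trig}, and the second from $1-a\zeta=(1-a)+a\Delta$. For the third, both sides become $V$ when multiplied by $\bar\Delta$.

\begin{fact}\label{fact:ext}
For these weights, any sequence $(x_n)_{n\le N}$ can be extended by
\[
x_{N+i}=\sum_{j=0}^{\ell-1}\pi_j(i)\,x_{N-j},\qquad i\ge1,
\]
so that $(\Lambda x)_n=0$ for $n>N$. Here the numbers $\pi_j(i)\ge0$ depend only on the weights, sum to one over $j$, and converge geometrically as $i\to\infty$.
\end{fact}
\begin{proof}
Consider the random walk that jumps by $k$ with probability proportional to $\lambda_k$. It has mean zero, so from $i\ge1$ it almost surely reaches the nonpositive integers. Let $\pi_j(i)$ be the probability that it first does so at $-j$. Conditioning on the first jump gives $(\Lambda x)_n=0$ for $n>N$. Each $\pi_j$ is a bounded solution of a linear recurrence with symbol $\Lambda$. Since $2\re\Lambda\ge\lambda_1d$, the only characteristic root on the unit circle is $1$. So $\pi_j$ is a constant plus a geometrically decaying sequence.
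\end{proof}

\section{GRPDA with linesearch for every $\psi>1$}\label{sec:main}
We use the abbreviations
\[
e_n=x_n-z_n,\qquad w_n=x_n-x_{n-1},\qquad h_n=y_n-y_{n-1},\qquad r_n=\|e_n\|+\|h_n\|/\sqrt\beta,
\]
with $h_n=0$ for $n\le0$.

\medskip\hrule
\begin{algo}\label{alg}\leavevmode
\begin{description}
\item[\rm\emph{Step 0.}] Choose an admissible triple $(\psi,\kappa,\ell)$, numbers $\beta>0$, $\varphi\ge1$, $\mu\in(0,1)$ and $0<\tau_0\le\bar\tau$, and a positive nonincreasing summable sequence $(\varepsilon_k)$. Choose $x_0=z_0$ and $y_0$. Set $n=k=1$.
\item[\rm\emph{Step 1.}] Compute $z_n=(1-a)x_{n-1}+az_{n-1}$ and $x_n=\prox_{\tau_{n-1}g}(z_n-\tau_{n-1}K^\top y_{n-1})$.
\item[\rm\emph{Step 2.}] If $n\ge2$ and $r_{n-1}\le\varepsilon_k$, set $\tau=\min\{\varphi\tau_{n-1},\bar\tau\}$ and increase $k$ by one. Otherwise set $\tau=\tau_{n-1}$.
\item[\rm\emph{Step 3.}] Try $\tau_n=\tau,\mu\tau,\mu^2\tau,\dots$, with $y_n=\prox_{\beta\tau_nf^*}(y_{n-1}+\beta\tau_nKx_n)$, until
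\begin{equation}\label{test}
\beta\tau_n^2\|K^\top h\|^2\le\kappa\|h\|^2\quad\text{for all }h\in\operatorname{span}\{h_{n-\ell+1},\dots,h_n\}.
\end{equation}
Increase $n$ by one and go to Step 1.
\end{description}
\end{algo}
\hrule\medskip

The test \eqref{test} compares the $\ell\times\ell$ Gram matrices of the vectors $h_j$ and $K^\top h_j$. A trial therefore needs one proximal step and one product $K^\top y_n$, as in \cite{CYZ}. The growth factor $\varphi$ and the cap $\bar\tau$ are arbitrary. If $\varphi=1$ and $\beta\tau_0^2L^2\le\kappa$, the algorithm is \eqref{grpda} with $\tau=\tau_0$ and $\sigma=\beta\tau_0$.

The weights $\lambda_k$ are needed only in the analysis. The following lemma, proved in Appendix \ref{app}, says which parameters can be used.

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item[(i)] The triple $(\psi,\kappa,3)$ is admissible whenever
\[
0<\kappa<\kappa_1(\psi):=\min_{0\le d\le4}\frac{(1-a)d+a(24-8d+d^2)}{(1-a)^2+ad}.
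\]
If $\psi\le\phi^3$, then $\kappa_1(\psi)=4\psi/(1+\psi)$.
\item[(ii)] The triple $(\psi,\kappa,\ell)$ is admissible for all sufficiently large $\ell$, depending only on $\psi$ and $\kappa$, whenever
\[
0<\kappa<\kappa_2(\psi):=\min_{0<c\le1}\frac{2(1+c)}{1+a^2+2ac}\Big(1+ac+\frac{a(1-c^2)}{\sqrt2\,c}\Big).
\]
Moreover, $\kappa_2(\psi)>2$ for every $\psi>1$.
\end{enumerate}
\end{lem}

\subsection{Useful lemmas}
In the proofs we take $\beta=1$. This is achieved by replacing $y$, $K$ and $f^*$ by $y/\sqrt\beta$, $\sqrt\beta K$ and $f^*(\sqrt\beta\,\cdot)$. The letter $C$ denotes positive constants that do not depend on any iteration index. Put $\delta_n=\tau_n/\tau_{n-1}$. For $n\ge1$, the updates give
\begin{gather}
u_n:=-e_n/\tau_{n-1}-K^\top y_{n-1}\in\partial g(x_n),\qquad
v_n:=Kx_n-h_n/\tau_n\in\partial f^*(y_n),\label{uv}\\
z_{n+1}=z_n+(1-a)e_n=x_n-ae_n,\qquad w_n=e_n-ae_{n-1}.\label{we}
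\end{gather}

\begin{lem}\label{lem:step}
Step 3 terminates, and $\underline\tau\le\tau_n\le\bar\tau$ with $\underline\tau=\min\{\tau_0,\mu\sqrt{\kappa/\beta}/L\}$. Moreover, $r_{n+1}\le Cr_n$ for $n\ge1$.
\end{lem}
\begin{proof}
Any trial stepsize at most $\sqrt\kappa/L$ is accepted. Thus $\tau_n\ge\min\{\tau_{n-1},\mu\sqrt\kappa/L\}$, which proves the first claims. Next,
\[
\tau_n(u_{n+1}-u_n)=-w_{n+1}+(\delta_n-a)e_n-\tau_nK^\top h_n,
\]
\[
\tau_{n+1}(v_{n+1}-v_n)=-h_{n+1}+\delta_{n+1}h_n+\tau_{n+1}Kw_{n+1}.
\]
By monotonicity, these vectors have nonnegative inner products with $w_{n+1}$ and $h_{n+1}$, respectively. Hence $\|w_{n+1}\|\le Cr_n$, and then $\|h_{n+1}\|\le Cr_n$. Finally, $e_{n+1}=w_{n+1}+ae_n$.
\end{proof}

The next lemma is the key estimate. Its constant does not depend on the length of the interval.

\begin{lem}\label{lem:key}
If $1\le m\le N$ and $\tau_m=\dots=\tau_N$, then
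\[
r_N^2+\sum_{n=m+1}^N\|e_n-e_{n-1}\|^2\le Cr_m^2 .
\]
\end{lem}
\begin{proof}
Let $\tau=\tau_m$. By Lemma \ref{lem:step} we may assume $N>m+\ell$. Set $(\tilde x_n,\tilde y_n)=(x_m,y_m)$ for $n\le m$ and $(\tilde x_n,\tilde y_n)=(x_n,y_n)$ for $m\le n\le N$. Extend both sequences beyond $N$ by Fact \ref{fact:ext}. Define
\[
\tilde w=\Delta\tilde x,\quad \tilde h=\Delta\tilde y,\quad \tilde e=(1-a\zeta)^{-1}\tilde w,\quad
\tilde u=-\tilde e/\tau-\zeta K^\top\tilde y,\quad \tilde v=K\tilde x-\tilde h/\tau .
\]
The first three sequences vanish for $n\le m$ and decay geometrically. By \eqref{we},
\begin{equation}\label{etilde}
\tilde e_n=e_n-a^{n-m}e_m\qquad(m\le n\le N).
\end{equation}
We estimate in two ways the sum
\[
\Sigma=\sum_{n\in\mathbb Z}\big(\lr{\tilde u_n,(\Lambda\tilde x)_n}+\lr{\tilde v_n,(\Lambda\tilde y)_n}\big),
\]
whose terms vanish unless $m-\ell<n\le N$.

\emph{Lower bound.} Let $\gamma_n=g(\tilde x_n)$. The subgradient inequality and Jensen's inequality give, respectively,
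\[
\lr{u_{\max\{n,m\}},(\Lambda\tilde x)_n}\ge(\Lambda\gamma)_n\quad(n\le N),\qquad
0\ge(\Lambda\gamma)_n\quad(n>N).
\]
A closed convex function is continuous relative to any polytope in its domain \cite[Theorems 10.2 and 20.5]{R}, so $\gamma_n$ converges as $n\to\infty$. It is constant for $n\le m$. Since $\Lambda=\bar\Delta B\Delta$, the series $\sum_n(\Lambda\gamma)_n$ telescopes to zero. Therefore
\[
\sum_{n\le N}\lr{u_{\max\{n,m\}},(\Lambda\tilde x)_n}\ge0,
\quad\text{and likewise}\quad
\sum_{n\le N}\lr{v_{\max\{n,m\}},(\Lambda\tilde y)_n}\ge0 .
\]
For $m<n\le N$ we have $\tilde v_n=v_n$ and $\tilde u_n=u_n+a^{n-m}e_m/\tau$. For $m-\ell<n\le m$, the vectors $\tilde u_n-u_m$, $\tilde v_n-v_m$, $(\Lambda\tilde x)_n$ and $(\Lambda\tilde y)_n$ have norm at most $Cr_m$, by Lemma \ref{lem:step}. Also $\Lambda\tilde x=B(1-a\zeta)\bar\Delta\tilde e$, so $\|\Lambda\tilde x\|\le C\|\Delta\tilde e\|$. It follows that
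\begin{equation}\label{low}
\Sigma\ge-Cr_m^2-Cr_m\|\Delta\tilde e\| .
\end{equation}

\emph{Upper bound.} Summation by parts gives $\Sigma=\lr{\Delta\tilde u,B\tilde w}+\lr{\Delta\tilde v,B\tilde h}$. With $\eta=\Delta^2F\tilde h$, the identities \eqref{symbols} yield
\begin{align*}
-2\tau\Sigma
&=2\lr{\Delta\tilde e,B(1-a\zeta)\tilde e}+2\lr{\Delta\tilde h,B\tilde h}-2\tau\lr{(B-\zeta\bar B)K^\top\tilde h,\tilde w}\\
&=\lr{\tilde e,((1-a)V+aR)\tilde e}+\|\eta\|^2-2\tau\lr{K^\top\eta,\Delta F\tilde w}.
\end{align*}
The polynomial $\Delta^2F$ has degree at most $\ell-1$. Hence $\eta_n=0$ for $n\le m$, and for $m<n\le N$ the vector $\eta_n$ lies in the subspace tested at iteration $n$. By Fact \ref{fact:ext}, every $\tilde h_j$ with $j\ge N-\ell+2$ is a linear combination of $h_{N-\ell+2},\dots,h_N$. So for $n>N$, the vector $\eta_n$ lies in the subspace tested at iteration $N$. Thus \eqref{test} gives $\tau^2\|K^\top\eta\|^2\le\kappa\|\eta\|^2$.

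Choose $\kappa'>\kappa$ such that $\Phi_{\kappa'}>0$. Then
\[
2\tau\lr{K^\top\eta,\Delta F\tilde w}\le(\kappa/\kappa')\|\eta\|^2+\kappa'\|F(1-a\zeta)\Delta\tilde e\|^2,
\]
and so, by \eqref{adm} and Parseval's identity,
\[
-2\tau\Sigma\ge\lr{\Delta\tilde e,\Phi_{\kappa'}\Delta\tilde e}+(1-\kappa/\kappa')\|\eta\|^2
\ge C^{-1}\big(\|\Delta\tilde e\|^2+\|\Delta^2\tilde h\|^2\big).
\]
Together with \eqref{low}, this gives
\begin{equation}\label{diss}
\|\Delta\tilde e\|+\|\Delta^2\tilde h\|\le Cr_m .
\end{equation}

\emph{Conclusion.} The sum in the lemma is bounded as claimed by \eqref{diss} and \eqref{etilde}. The tail $(\tilde h_j)_{j\ge N-\ell+2}$ is a fixed linear function of $(h_{N-\ell+2},\dots,h_N)$ and tends to zero. If all its second differences vanish, it is affine in $j$ and hence zero. The sum of its squared second differences is therefore a positive definite quadratic form in these $\ell-1$ vectors, independent of $m$ and $N$. Thus $\|h_N\|\le C\|\Delta^2\tilde h\|$. The same argument gives $\|w_N\|\le C\|\Delta^2\tilde w\|\le C\|\Delta\tilde e\|$. Since $(1-a)e_N=w_N-a(e_N-e_{N-1})$, we obtain $r_N\le Cr_m$.
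\end{proof}

Let $n_1<n_2<\cdots$ be the iterations at which the threshold in Step 2 is met, and let $n_0=1$. Put $\mathcal I_k=\{n:n_k\le n<n_{k+1}\}$, with $n_{k+1}=\infty$ if $n_k$ is the last such iteration. Let $\mathcal C=\{n\ge1:\tau_n\ne\tau_{n-1}\}$.

\begin{lem}\label{lem:epoch}
If $m\le n$ belong to $\mathcal I_k$, then $r_n\le Cr_m$, and $r_n\le C\varepsilon_k$ if $k\ge1$. Furthermore,
\begin{equation}\label{sums}
\sup_nr_n<\infty,\qquad \sum_{n\in\mathcal C}r_n<\infty,\qquad \sum_n\|e_{n+1}-e_n\|^2<\infty .
\end{equation}
\end{lem}
\begin{proof}
Within $\mathcal I_k$, each change multiplies the stepsize by at most $\mu$. So $\mathcal I_k$ consists of at most $1+\log_{1/\mu}(\bar\tau/\underline\tau)$ intervals of constant stepsize, and $|\mathcal C\cap\mathcal I_k|$ has the same bound. Apply Lemma \ref{lem:key} on these intervals and Lemma \ref{lem:step} at their ends. This gives $r_n\le Cr_m$ and $\sum_{n\in\mathcal I_k}\|e_{n+1}-e_n\|^2\le Cr_{n_k}^2$. For $k\ge1$ we have $r_{n_k}\le Cr_{n_k-1}\le C\varepsilon_k$. Summing over $k$ proves \eqref{sums}.
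\end{proof}

Fix $(\bar x,\bar y)\in\Omega$. Write $P_n=P(x_n)$, $D_n=D(y_n)$, $G_n=P_n+D_n$, and
\[
A_n=\frac{\|z_{n+1}-\bar x\|^2}{1-a}+\|y_{n-1}-\bar y\|^2,\qquad
E_n=P_n-D_n+\lr{K(x_n-\bar x),y_n-\bar y}.
\]
The case $s=0$ of the next lemma is the basic inequality of \cite{CYZ}.

\begin{lem}\label{lem:energy}
For arbitrary positive stepsizes, $s\in[0,1]$ and $n\ge1$,
\begin{equation}\label{energy}
A_{n+1}-A_n+2s\tau_n(E_{n+1}-E_n)+2\tau_nG_n+Q_n(s)\le0,
\end{equation}
where
\begin{align*}
Q_n(s)={}&(1+a)\|e_{n+1}\|^2-2(1-s)\delta_n\lr{e_n,w_{n+1}}+\|h_n\|^2-2s\lr{h_n,h_{n+1}}\\
&+2\tau_n\lr{(1-s)h_n-sh_{n+1},Kw_{n+1}}.
\end{align*}
\end{lem}
\begin{proof}
Translate $(\bar x,\bar y)$ to the origin and replace $g,f^*$ by $P,D$. This preserves \eqref{uv}. Then $P_{n+1}\le\lr{u_{n+1},x_{n+1}}$ and $D_n\le\lr{v_n,y_n}$. By \eqref{we},
\[
2\lr{e_{n+1},x_{n+1}}+2\lr{h_n,y_n}=A_{n+1}-A_n+(1+a)\|e_{n+1}\|^2+\|h_n\|^2 .
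\]
With $J_n=-\lr{y_n,Kw_{n+1}}$, these relations give
\[
A_{n+1}-A_n+(1+a)\|e_{n+1}\|^2+\|h_n\|^2+2\tau_n(P_{n+1}+D_n)\le2\tau_nJ_n .
\]
The inequalities $\lr{u_n,w_{n+1}}\le P_{n+1}-P_n$ and $\lr{v_n,h_{n+1}}\le D_{n+1}-D_n$ can be written as
\begin{align*}
J_n&\le P_{n+1}-P_n+\lr{e_n,w_{n+1}}/\tau_{n-1}-\lr{h_n,Kw_{n+1}},\\
J_n&\le P_{n+1}-P_n-(E_{n+1}-E_n)+\lr{h_n,h_{n+1}}/\tau_n+\lr{h_{n+1},Kw_{n+1}}.
\end{align*}
Combine them with weights $1-s$ and $s$.
\end{proof}

\subsection{Convergence results}
\begin{thm}[Global convergence]\label{thm:conv}
The sequence $(x_n,y_n)$ generated by Algorithm \ref{alg} converges to a point of $\Omega$. Moreover, $\sum_nr_n^2<\infty$ and $\sum_n\tau_nG(x_n,y_n)<\infty$. In particular, this holds
\begin{enumerate}
\item[(a)] for $\psi\le\phi^3$, any $\kappa<4\psi/(1+\psi)$, and $\ell=3$;
\item[(b)] for any $\psi>1$, $\kappa=2$, and $\ell$ large enough in terms of $\psi$.
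\end{enumerate}
\end{thm}
\begin{proof}
Cases (a) and (b) are admissible by Lemma \ref{lem:adm}. We keep the saddle point at the origin. Take $s=(1-t)/2$, with $t\in(0,1)$ to be chosen, and sum $Q_n(s)$ over $1\le n\le N$. By \eqref{sums}, we change the sum by at most $C$ if we replace $\delta_n$ by $1$ and $\tau_n\lr{h_{n+1},Kw_{n+1}}$ by $\tau_n\lr{h_n,Kw_n}$. Since $r_n$ is bounded,
\[
\sum\lr{e_n,w_{n+1}}\le(1-a)\sum\|e_n\|^2+C,\qquad
\sum\lr{h_n,h_{n+1}}\le\sum\|h_n\|^2+C .
\]
Consequently, with $b_n=(w_{n+1}-w_n)+t(w_{n+1}+w_n)$,
\[
\sum Q_n(s)\ge\sum\Big[(2a-t)\|e_n\|^2+t\|h_n\|^2+\tau_n\lr{h_n,Kb_n}\Big]-C .
\]
By Young's inequality,
\[
\tau_n|\lr{h_n,Kb_n}|\le\frac t2\|h_n\|^2+\bar\tau^2L^2\Big(\frac1t\|w_{n+1}-w_n\|^2+t\|w_{n+1}+w_n\|^2\Big).
\]
By \eqref{we} and \eqref{sums}, $\sum\|w_{n+1}-w_n\|^2\le C$ and $\sum\|w_{n+1}+w_n\|^2\le16\sum\|e_n\|^2+C$. The choice $t=a/(1+16\bar\tau^2L^2)$ therefore gives
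\begin{equation}\label{Qsum}
\sum_{n=1}^NQ_n(s)\ge\frac t4\sum_{n=1}^Nr_n^2-C .
\end{equation}

Next, \eqref{uv} implies
\[
P_n+\lr{Kx_n,y_n}\le\lr{K^\top h_n-e_n/\tau_{n-1},x_n},\qquad
D_n-\lr{Kx_n,y_n}\le-\lr{h_n,y_n}/\tau_n .
\]
The left sides are at least $E_n$ and $-E_n$, respectively, and their sum is $G_n$. Since $x_n=z_{n+1}+ae_n$, $y_n=y_{n-1}+h_n$ and $r_n$ is bounded,
\begin{equation}\label{EG}
|E_n|+G_n\le Cr_n\big(1+\sqrt{A_n}\big).
\end{equation}
We also have
\[
\sum_{n=1}^N\tau_n(E_{n+1}-E_n)=\tau_NE_{N+1}-\tau_0E_1-\sum_{n\in\mathcal C,\ n\le N}(\tau_n-\tau_{n-1})E_n .
\]
Summing \eqref{energy} and using \eqref{sums}, \eqref{Qsum} and \eqref{EG}, we find
\[
A_{N+1}+\frac t4\sum_{n=1}^Nr_n^2+2\sum_{n=1}^N\tau_nG_n\le C\Big(1+\max_{n\le N+1}\sqrt{A_n}\Big).
\]
This holds for every $N$. Hence $A_n$ is bounded and both series converge.

In particular, the iterates are bounded and $r_n\to0$. By \eqref{uv} and closedness of the subdifferentials, every cluster point lies in $\Omega$. Take $(\bar x,\bar y)$ to be such a point. Then \eqref{energy} with $s=0$ gives $A_{n+1}\le A_n+Cr_n^2$, so $A_n$ converges. Its limit is zero along a subsequence. Hence $(x_n,y_n)\to(\bar x,\bar y)$.
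\end{proof}

\begin{thm}[Sublinear convergence]\label{thm:rate}
For Algorithm \ref{alg}, let $S_N=\sum_{n=1}^N\tau_n$ and $(X_N,Y_N)=S_N^{-1}\sum_{n=1}^N\tau_n(x_n,y_n)$. Then $G(X_N,Y_N)=\mathcal O(1/N)$, and
\[
G(x_n,y_n)+\operatorname{dist}\big(0,\partial g(x_n)+K^\top y_n\big)+\operatorname{dist}\big(0,\partial f^*(y_n)-Kx_n\big)=o(1/\sqrt n).
\]
\end{thm}
\begin{proof}
By convexity, $G(X_N,Y_N)\le(\underline\tau N)^{-1}\sum_n\tau_nG_n$. By \eqref{uv} and \eqref{EG}, it remains to prove $r_n=o(1/\sqrt n)$.

Let $n\in\mathcal I_k$. If $k\ge n/4$, then $r_n\le C\varepsilon_k\le C/n$, because $(\varepsilon_k)$ is nonincreasing and summable. Suppose $k<n/4$. At least $n/4$ integers $m\in[n/2,n]$ differ from all of $n_1-1,\dots,n_k-1$. For each of them, either $m\in\mathcal I_k$, or iteration $m+1<n_k$ missed its threshold and $r_m>\varepsilon_k$. In both cases $r_n\le Cr_m$ by Lemma \ref{lem:epoch}. So $nr_n^2\le C\sum_{m\ge n/2}r_m^2$, which tends to zero.
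\end{proof}

\section{Sharpness of the stepsize conditions}\label{sec:sharp}

\subsection{The constant $4\psi/(1+\psi)$}
Take $\tau_0=\sqrt{\kappa/\beta}\,\|h\|/\|K^\top h\|$ for any $h$ with $K^\top h\ne0$. By Lemma \ref{lem:step}, Algorithm \ref{alg} then has $\beta\tau_n^2L^2\ge\mu^2\kappa$ for all $n$. For $\psi\le\phi^3$, this lower bound can be any number below $4\psi/(1+\psi)$. No convergent stepsize rule can guarantee more.

\begin{thm}\label{thm:lin}
Let $p=q=1$, $K=\beta=1$, $g=f^*=0$, $x_0=z_0=0$ and $y_0=1$. Run the updates of Algorithm \ref{alg} with any $\psi>1$ and any stepsizes such that $\tau_n^2\ge4\psi/(1+\psi)$ for all $n\ge0$. Then $(x_n)$ does not converge.
\end{thm}
\begin{proof}
Let $\gamma=4/(1+a)$, $\hat x_n=(-1)^nx_n$ and $\hat e_n=(-1)^ne_n$, with $\hat x_n=\hat e_n=0$ for $n\le0$. For $n\ge1$,
\[
\hat x_n+\hat x_{n-1}=\hat e_n+a\hat e_{n-1},\qquad
\hat e_{n+1}=\tau_n(\tau_n\hat x_n-\hat e_n/\tau_{n-1}).
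\]
Put $\xi_n=\hat e_n+\hat e_{n-1}-\gamma\hat x_{n-1}$, so that $\xi_1=\tau_0$. With $b=\gamma a-1\in(-1,1)$, the first relation gives, in terms of power series in $\zeta$,
\[
\hat e=(1+\zeta)W\xi,\qquad \hat x=(1+a\zeta)W\xi,\qquad
W=\frac1{(1-\zeta)(1+b\zeta)}=\sum_{j\ge0}\frac{1-(-b)^{j+1}}{1+b}\,\zeta^j .
\]
Suppose $\xi_1,\dots,\xi_n\ge0$. Then $\hat x_n$, $\hat e_n$ and $\gamma\hat x_n-\hat e_n=\hat e_{n+1}-\xi_{n+1}$ are nonnegative combinations of these numbers. The second relation gives
\[
\hat e_{n+1}\ge(\tau_n/\sqrt\gamma)(\gamma\hat x_n-\hat e_n)\ge\gamma\hat x_n-\hat e_n,
\]
that is, $\xi_{n+1}\ge0$. By induction, $(-1)^nx_n\ge\tau_0(1-|b|)/(1+b)>0$ for all $n\ge1$.
\end{proof}

\subsection{Periodic orbits for large $\psi$}
It is natural to expect that $\kappa^*(\psi)=4\psi/(1+\psi)$ for all $\psi$. This is false.

\begin{thm}\label{thm:cyc}
We have $\kappa^*(\psi)\le3\psi(\psi+2)/(\psi^2+\psi+1)$, which is smaller than $4\psi/(1+\psi)$ when $\psi>(5+\sqrt{33})/2$. Moreover, $\limsup_{\psi\to\infty}\kappa^*(\psi)\le2$.
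\end{thm}
\begin{proof}
Regard $\mathbb C^\nu$ as a real Euclidean space. Take $\tau=\sigma=1$, $K=\sqrt\gamma I$ and $f^*=0$. Given $M$-th roots of unity $\zeta_1,\dots,\zeta_\nu\ne1$ and numbers $\rho_j>0$, define $M$-periodic sequences by their components
\[
x_{n,j}=\rho_j\zeta_j^{-n},\qquad
z_{n,j}=\frac{(1-a)\zeta_j}{1-a\zeta_j}\,x_{n,j},\qquad
y_{n,j}=\frac{\sqrt\gamma}{1-\zeta_j}\,x_{n,j}.
\]
They satisfy the first and third lines of \eqref{grpda}. The vector $u_n=z_n-x_n-\sqrt\gamma\,y_{n-1}$ has components $\Gamma(\zeta_j)x_{n,j}$, where
\[
\Gamma(\zeta)=\Big(\frac\gamma d-\frac{1-a}{|1-a\zeta|^2}\Big)(1-\zeta)-\frac{ad}{|1-a\zeta|^2}.
\]
Let $g(x)=\max_n\lr{u_n,x}$. The $u_n$ sum to zero over a period, so the origin is a saddle point. The second line of \eqref{grpda} says that $u_n\in\partial g(x_n)$. It holds if
\begin{equation}\label{cyc}
\lr{u_n-u_{n-k},x_n}=\sum_j\rho_j^2\re\big[(1-\zeta_j^k)\Gamma(\zeta_j)\big]\ge0\qquad(1\le k<M).
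\end{equation}
In that case GRPDA, started with primal point $z_1$ and dual point $y_0$, follows this nonconstant orbit.

Take $\nu=1$, $\rho_1=1$, $M=3$ and $\zeta_1=e^{-2\pi i/3}$. For $\gamma=3(1+2a)/(1+a+a^2)$ we get $\Gamma(\zeta_1)=-3a\zeta_1/(1+a+a^2)$. The sum in \eqref{cyc} is zero for $k=1$ and positive for $k=2$. This proves the first bound. It is below $4\psi/(1+\psi)$ exactly when $\psi^2-5\psi-2>0$.

Now fix $\gamma>2$. Choose $M\equiv2\pmod4$, $M\ge6$, so large that $d_\pm:=4\sin^2\theta_\pm<\gamma$, where $\theta_\pm=\pi/4\pm\alpha$ and $\alpha=\pi/(2M)$. The numbers $\zeta_\pm=e^{-2i\theta_\pm}$ are $M$-th roots of unity. Define $\rho_\pm$ by $2\rho_\pm^2(\gamma/d_\pm-1)\sin\theta_\pm=1$. At $a=0$, by \eqref{trig}, the sum in \eqref{cyc} equals
\[
\sqrt2\cos\alpha-2\sin\frac{(2k+1)\pi}4\,\cos(2k+1)\alpha .
\]
For $1\le k\le M-2$ this is positive, because $|\cos(2k+1)\alpha|<\cos\alpha$. For $k=M-1$ it equals $2\sqrt2\cos\alpha$. By continuity, \eqref{cyc} holds for all small $a>0$. So $\kappa^*(\psi)\le\gamma$ for all large $\psi$.
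\end{proof}

Theorem \ref{thm:conv} with $\varphi=1$ and Lemma \ref{lem:adm}, together with Theorems \ref{thm:lin} and \ref{thm:cyc}, prove \eqref{summary}. They also give, for every $\psi>1$,
\begin{equation}\label{two}
\max\{\kappa_1(\psi),\kappa_2(\psi)\}\le\kappa^*(\psi)\le\min\Big\{\frac{4\psi}{1+\psi},\ \frac{3\psi(\psi+2)}{\psi^2+\psi+1}\Big\}.
\end{equation}

\subsection{The range of the original linesearch}\label{sec:orig}
The linesearch of \cite{CYZ} has no cap and no thresholds. It always starts from $\tau=\varphi\tau_{n-1}$ and backtracks until the second of the following conditions holds:
\begin{equation}\label{orig}
\tau_n\le\varphi\tau_{n-1},\qquad \beta\tau_n\tau_{n-1}\|K^\top h_n\|^2\le\kappa\|h_n\|^2 .
\end{equation}
Part (a) below adapts to this rule the extra Lyapunov term used in \cite{STV26}. Part (b) shows that for $\psi>3$ some further control of stepsize changes, such as Step 2, is needed.

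\begin{thm}
\begin{enumerate}
\item[(a)] Let $\varphi>1$ and $\kappa>0$. Suppose that for some $c\in[0,1+a)$ the form
\[
\Theta_\delta(\xi,\xi')=(1+a-c)\xi'^2+c\xi^2-\delta\big[2\xi(\xi'-a\xi)+\kappa(\xi'-a\xi)^2\big]
\]
is positive definite at $\delta=\varphi$. Then the iterates of the original linesearch converge to a point of $\Omega$, and $G(X_N,Y_N)=\mathcal O(1/N)$. Such parameters exist for every $\psi<3$, and they include those of \cite{CYZ}.
\item[(b)] Let $\psi>3$, $\varphi>1$ and $\kappa>0$. For $\min_x\max_yxy$ there are stepsizes satisfying \eqref{orig}, bounded above and away from zero, for which the iterates are unbounded.
\end{enumerate}
\end{thm}
\begin{proof}
(a) For $c=(1-a)/2$ and $\kappa=0$ we have $\Theta_1=\frac{1+3a}2(\xi^2+\xi'^2)-2\xi\xi'$. This is positive definite if $\psi<3$, so existence follows by continuity. The parameters of \cite{CYZ} are $\varphi=a+a^2$ and $\kappa<\psi$. With $c=0$, they give the positive definite form $\Theta_\varphi=\varphi a\xi^2+\varphi(\psi-\kappa)(\xi'-a\xi)^2$.

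Choose $\kappa'>\kappa$ for which the hypothesis still holds. By \eqref{orig},
\[
2\tau_n|\lr{h_n,Kw_{n+1}}|\le(\kappa/\kappa')\|h_n\|^2+\kappa'\delta_n\|w_{n+1}\|^2 .
\]
The form $\Theta_\delta$ with constant $\kappa'$ is affine in $\delta$. It is at least $\xi'^2/C$ at $\delta=0$ and at $\delta=\varphi$, hence also in between. So Lemma \ref{lem:energy} with $s=0$ gives, for $A_n'=A_n+c\|e_n\|^2$,
\begin{equation}\label{desc}
A'_{n+1}+2\tau_nG_n+C^{-1}(\|e_{n+1}\|^2+\|h_n\|^2)\le A'_n .
\end{equation}
Let $t_0=\sqrt{\kappa/\varphi}/L$. If $\tau_{n-1}\le t_0$, the first trial is accepted. If backtracking occurs, then $\tau_n\tau_{n-1}\ge\mu t_0^2$. Hence a maximal run of stepsizes below $t_0$ that starts at $n\ge1$ has length at most $1+\log_\varphi(\tau_{n-1}/(\mu t_0))\le C\tau_{n-1}$. A run starting at $0$ is finite. It follows that $S_N\ge N/C$, and \eqref{desc} gives the rate.

By \eqref{desc}, the iterates are bounded and $r_n\to0$. Moreover, $\tau_n\ge t_0$ infinitely often. Passing to the limit in $u_{n+1}$ and $v_n$ along a subsequence of these indices gives a cluster point in $\Omega$. For that point, $A'_n$ decreases to zero.

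(b) Let $\chi(\alpha)=(1-3a)\sin^2\alpha-(1-a)\cos^2\alpha$. Since $\chi(\pi/2)>0$, there is a smooth positive $2\pi$-periodic function $b$ with $\int_0^{2\pi}b\chi>0$. Start from $x_0=z_0=1$, $y_0=0$ and $\tau_0=\epsilon b(0)$. Write
\[
Z_n=z_{n+1}/\sqrt{1-a}+iy_{n-1}=\sqrt{A_n}\,e^{i\alpha_n},\qquad\alpha_1=0 .
\]
This number does not depend on $\tau_n$, so we may set $\tau_n=\epsilon b(\alpha_n)$. The updates give $Z_{n+1}=Z_n(1+i\sqrt{1-a}\,\tau_n+O(\epsilon^2))$, uniformly in $n$. Hence $\alpha_{n+1}-\alpha_n=\sqrt{1-a}\,\tau_n+O(\epsilon^2)$ and $\delta_n=1+O(\epsilon)$. In particular, \eqref{orig} holds for small $\epsilon$.

Since $g=f^*=0$, \eqref{energy} is an equality. Up to errors $O(\epsilon^2|Z_n|)$, both $e_n$ and $e_{n+1}$ equal $-\tau_ny_{n-1}$, and $h_n$ equals $\tau_nz_{n+1}$. Therefore $Q_n(0)=-(\tau_n^2\chi(\alpha_n)+O(\epsilon^3))A_n$, and
\[
\log\frac{A_{n+1}}{A_n}=\frac{\epsilon}{\sqrt{1-a}}\int_{\alpha_n}^{\alpha_{n+1}}\big(b\chi+O(\epsilon)\big)\,d\alpha .
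\]
Summing over $n$ shows that $A_n\to\infty$ when $\epsilon$ is small.
\end{proof}

\section{Conclusions}\label{sec:concl}
GRPDA needs no upper bound on $\psi$. The condition $\tau\sigma L^2\le2$ is always sufficient, and for $\psi\le\phi^3$ the exact condition is $\tau\sigma L^2<4\psi/(1+\psi)$. A linesearch on the dual variable works with the same constants without knowing $L$.

We have not determined $\kappa^*(\psi)$ for $\psi>\phi^3$. There we have only the bounds \eqref{two} and the limit $2$. The window length in Lemma \ref{lem:adm}(ii) and the constants in the rates are not explicit. The strongly convex variants of \cite{CYZ} and the numerical performance of Algorithm \ref{alg} are not studied here.

\appendix
\section{Proof of Lemma \ref{lem:adm}}\label{app}
(i) Take $\lambda_1=7$, $\lambda_{-2}=2$, $\lambda_{-3}=1$, and all other weights zero. Since $\sin3\theta/\sin\theta=3-d$ and $\sin5\theta/\sin\theta=5-5d+d^2$,
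\[
V=7(d-2)+2(4-d)+(6-5d+d^2)=d^2,
\]
\[
R/d=7+2(4-d)+(3-d)^2=24-8d+d^2 .
\]
So $T=1$, and \eqref{adm} holds exactly when $\kappa<\kappa_1(\psi)$. For $\kappa=4/(1+a)=4\psi/(1+\psi)$,
\[
(1+a)\Phi_\kappa=(4-d)\big[a(1+a)(6-d)-(1-a)^2\big].
\]
This vanishes at $d=4$. It is nonnegative on $[0,4]$ if $2a(1+a)\ge(1-a)^2$, that is, if $\psi\le2+\sqrt5$.

\medskip
(ii) We first construct infinitely many weights and then approximate them. Let $c=-\cos\omega$ and
\[
V_*=\sqrt2\,c_+/|\sin\theta|,\qquad T_*=V_*/d^2,
\]
both taken to be zero where $c\le0$. Integrating by parts twice gives the following absolutely convergent Fourier series on $0\le\theta\le\pi$, in which $n$ runs over the odd positive integers:
\begin{equation}\label{four}
V_*\sin\theta=\sum_nb_n^*\sin n\theta,\quad
b_n^*=\frac8\pi\cdot\frac{\sqrt2\sin(n\pi/4)}{4-n^2},\qquad
\sin2\theta=\frac8\pi\sum_n\frac{\cos n\theta}{4-n^2}.
\end{equation}
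Since $\sqrt2\sin(n\pi/4)=\pm1$ and $\sum_{n\ge3}1/(n^2-4)=1/3$, we have $b_1^*=\sum_{n\ge3}|b_n^*|$.

To any summable real sequence $(b_n)_{n\text{ odd}}$ with $s(b):=b_1-\sum_{n\ge3}|b_n|\ge0$, assign the weights
\begin{equation}\label{wts}
\lambda_{-1}=s(b)/2,\qquad \lambda_k=(-b_{2k+1})_+,\qquad \lambda_{-k-1}=(b_{2k+1})_+\qquad(k\ge1).
\end{equation}
They satisfy $V\sin\theta=\sum_nb_n\sin n\theta$, and they depend continuously on $b$ in $\ell^1$. For any weights,
\[
R=2\cos\theta\sum_k\lambda_k\big(\cos\theta-\cos(2k+1)\theta\big)+2V\sin^2\theta .
\]
For the weights $\lambda^*$ assigned to $b^*$, the sum here equals $\sin2\theta$ by \eqref{four}. Thus $\lambda_1^*=8/(5\pi)$ and $R_*=2\sin\theta\,(1-c+\sqrt2\,c_+)$ on $0\le\omega\le\pi$. For $0<c\le1$ we have $d=2(1+c)$, and the corresponding function in \eqref{adm} is
\[
\Phi^*_\kappa=T_*\Big[2(1+c)\Big(1+ac+\frac{a(1-c^2)}{\sqrt2\,c}\Big)-\kappa(1+a^2+2ac)\Big].
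\]
At $c=0$ it equals $aR_*/d>0$. So $\kappa<\kappa_2(\psi)$ implies that the continuous function $\Phi_\kappa^*$ is positive on $[\pi/2,\pi]$.

The function $T_*$ is even, $2\pi$-periodic, nonnegative and Lipschitz, so its Fourier coefficients are summable. Its Fej\'er means $T_j'$ are nonnegative cosine polynomials whose coefficients converge to those of $T_*$ in $\ell^1$. Hence the sine coefficients of $d^2T_j'\sin\theta$ converge to $b^*$ in $\ell^1$. The functional $s$ is continuous and superadditive, and it takes the value $4$ on the coefficients of
\[
d^2\sin\theta=10\sin\theta-5\sin3\theta+\sin5\theta .
\]
We can therefore choose positive $t_j\to0$ such that, for $T_j=T_j'+t_j>0$, the coefficients $b^{(j)}$ of $d^2T_j\sin\theta$ satisfy $s(b^{(j)})\ge0$.

Now \eqref{wts} gives finitely supported weights $\lambda^{(j)}$ with $V=d^2T_j$, and $\lambda^{(j)}\to\lambda^*$ in $\ell^1$. In particular, $R_j\to R_*$ and $T_j\to T_*$ uniformly. So \eqref{adm} holds on $[\pi/2,\pi]$ for large $j$. On $[0,\pi/2]$ we have $R_j/d\ge\lambda_1^{(j)}\to8/(5\pi)$ and $T_j\to0$ uniformly, so \eqref{adm} holds there too. Fix such a $j$. Every $\ell$ large enough to contain the support of $\lambda^{(j)}$ then gives an admissible triple.

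Finally, the function minimized in the definition of $\kappa_2$ tends to infinity as $c\to0$, so its minimum is attained. Since $(1+c)/(\sqrt2\,c)\ge1$ on $(0,1]$,
\[
(1+c)\Big(1+ac+\frac{a(1-c^2)}{\sqrt2\,c}\Big)-(1+a^2+2ac)\ge(1-a)(a+c)>0 .
\]
Hence $\kappa_2(\psi)>2$. \qed

\end{document}
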